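# The Dvoretzky–Kiefer–Wolfowitz inequality fails under negative association: optimal rates for distribution functions and densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of negatively associated random variables obey the classical exponential inequalities and limit theorems. We show that this analogy with independence does not extend to the empirical distribution function. Over negatively associated samples of size $n$, its worst-case uniform error has exact order $\sqrt{\log n/n}$, and no other estimator improves on this order. Hence there is no Dvoretzky–Kiefer–Wolfowitz inequality under negative association, whatever the constants. We also construct a strictly stationary negatively associated sequence with uniform marginals for which Donsker's theorem and the Chung–Smirnov law both fail. Finally, we prove that the minimax rate for estimating a density of smoothness $s$ is $n^{-s/(2s+2)}$, as opposed to $n^{-s/(2s+1)}$ under independence. All the lower bounds come from one construction, in which a weak global repulsion compensates for many local fluctuations at once.

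## 1. Introduction

### 1.1. Background

Let $F_n$ be the empirical distribution function of real observations $X_1,\dots,X_n$ with common distribution function $F$. For independent observations, the inequality of Dvoretzky, Kiefer and Wolfowitz (1956), in the form due to Massart (1990), states that
$$
\mathbb P\big(\sqrt n\,\|F_n-F\|_\infty>\lambda\big)\le 2e^{-2\lambda^2},\qquad \lambda>0. \tag{1}
$$
This inequality (DKW below) gives distribution-free confidence bands. It is also used to bound the number of true null hypotheses in multiple testing (Genovese and Wasserman, 2004). Its asymptotic counterparts are the theorem of Donsker (1952) and the law of the iterated logarithm for $\|F_n-F\|_\infty$ (Chung, 1949).

Many dependent samples are *negatively associated* (NA) in the sense of Joag-Dev and Proschan (1983). Examples include sampling without replacement, ranks, multinomial counts and negatively correlated Gaussian vectors. The assumption is used in the analysis of algorithms (Dubhashi and Ranjan, 1998), in particle methods (Gerber et al., 2019) and in multiple testing (Chi et al., 2025).

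Its appeal is that results for independent sums usually carry over without any condition on the decay of covariances. This is true of Hoeffding's inequality, of the central limit theorem (Newman, 1984), of the law of the iterated logarithm (Shao and Su, 1999) and of maximal inequalities (Shao, 2000). In particular, the bound (1) holds under NA for $|F_n(x)-F(x)|$ at each fixed $x$.

Does it hold uniformly in $x$, possibly with other constants? More generally, is an NA sample as informative about its marginal law as an independent one? To our knowledge, these questions have not been settled under NA alone.

### 1.2. Contributions of the paper

We answer both questions in the negative and determine the correct rates.

| Problem | Independent | Negatively associated |
|---|---|---|
| Distribution function, uniform loss | $n^{-1/2}$ | $(\log n/n)^{1/2}$ |
| $s$-Hölder density, $L^q$ loss, $1\le q<\infty$ | $n^{-s/(2s+1)}$ | $n^{-s/(2s+2)}$ |
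| $s$-Hölder density, uniform loss | $(\log n/n)^{s/(2s+1)}$ | $(\log n/n)^{s/(2s+2)}$ |

Each entry is a minimax rate, so the loss cannot be repaired by changing the estimator. For the first row, we locate the leading constant between $1/\sqrt{2\pi}\approx0.399$ and $1/2$, but we do not determine it. The phenomenon is not confined to triangular arrays: we exhibit one stationary NA sequence for which $\sqrt n\|F_n-F\|_\infty\to\infty$ in probability.

The upper bounds use only a union bound on a grid, followed by interpolation. The new ingredient is a criterion for negative association, Theorem 3.1. It allows a negatively correlated Gaussian sample to be distorted at random on many disjoint intervals, under a condition that does not depend on the number of intervals. Its proof uses Gaussian interpolation, as in the work of Pitt (1982) and Joag-Dev, Perlman and Pitt (1983) on association. The passage to minimax bounds uses the standard hypercube of bumps (Tsybakov, 2009; see Korostelev, 1993, for the uniform loss).

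Section 2 fixes the setting and gives the upper bound for $F_n$. The construction is described in Section 3 and its consequences in Section 4. Section 5 discusses the results. All proofs are in Section 6, with two standard lemmas recalled in Appendix A.

## 2. Preliminaries

### 2.1. Assumptions

A family $(X_i)$ of real random variables is NA if
$$
\operatorname{Cov}\big(g_1(X_i,\,i\in A_1),\;g_2(X_i,\,i\in A_2)\big)\le0 \tag{NA}
$$
for all disjoint finite sets $A_1,A_2$ and all bounded, Borel, coordinatewise nondecreasing functions $g_1,g_2$.

We write $\mathcal N_n$ for the set of NA laws on $\mathbb R^n$ with identical marginals, and $F_P$ for the marginal distribution function of $P\in\mathcal N_n$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $N$ denotes a standard normal variable.

### 2.2. Classical properties

We use three known facts. The first two are due to Joag-Dev and Proschan (1983). For the third, see Dubhashi and Ranjan (1998).

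- NA is preserved when a nondecreasing function is applied to each coordinate, or when a nonincreasing function is applied to each coordinate.
- A Gaussian vector with nonpositive off-diagonal covariances is NA.
- If $\xi_1,\dots,\xi_n$ are NA with values in $\{0,1\}$, then
$$
\mathbb P\Big(n^{-1/2}\sum_{i=1}^n(\xi_i-\mathbb E\xi_i)>\lambda\Big)\le e^{-2\lambda^2},\qquad\lambda>0. \tag{2}
$$

### 2.3. An interpolation bound

The usual Glivenko–Cantelli argument turns (2) into a uniform bound.

**Proposition 2.1.** *Let $X_1,\dots,X_n$ be NA, and let $F$ be the average of their distribution functions. For all $\lambda>0$,*
$$
\mathbb P\Big(\sqrt n\,\sup_x\{F_n(x)-F(x)\}>1+\lambda\Big)\le\sqrt n\,e^{-2\lambda^2}. \tag{3}
$$
*The same bound holds for $F-F_n$.*

In particular, for every $c>1/2$,
$$
\sup_{P\in\mathcal N_n}P\Big(\|F_n-F_P\|_\infty>c\sqrt{\log n/n}\Big)\longrightarrow0. \tag{4}
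$$
We shall see that the logarithm in (4) cannot be removed.

## 3. Negatively associated samples with local distortions

### 3.1. Construction

Fix two $C^\infty$ functions on $\mathbb R$:

- a bump $\psi$ with values in $[0,1]$, support contained in $(-1/2,1/2)$, and $\psi(0)=1$;
- an odd function $u$ with $0\le u'\le1$, $|u|\le2$, and $u(y)=y$ on $[-1,1]$.

Put $B=\|\psi'\|_\infty$ and $u_M(y)=Mu(y/M)$. Then
$$
|u_M|\le 2M,\qquad |u_M'|\le1,\qquad |u_M(y)-y|\le|y|\,\mathbf 1\{|y|>M\}. \tag{5}
$$

Let $J\subset(0,1)$ be a compact interval, and set
$$
\omega=\min_{x\in J}\varphi(\Phi^{-1}(x)).
$$
Take a nonempty, finite or countable family of disjoint intervals $I_j=(x_j-\delta_j/2,\,x_j+\delta_j/2)\subset J$, called *cells*. Give each cell an amplitude $a_j>0$ and a truncation level $M_j>0$ such that
$$
4Ba_jM_j\le\delta_j. \tag{6}
$$
For $y=(y_j)_j$, define
$$
T_y(x)=x+\sum_j a_j\,u_{M_j}(y_j)\,\psi\Big(\frac{x-x_j}{\delta_j}\Big),\qquad x\in[0,1].
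$$
The map $T_y$ is the identity outside the cells. By (5) and (6), it maps each cell onto itself with derivative in $[1/2,3/2]$. It is therefore an increasing bijection of $[0,1]$.

Let $(Z_i)_i$ be a Gaussian family with standard normal marginals. For each $j$, let $(Y_{ij})_i$ be a Gaussian family, not necessarily centered. All these families are independent of one another. Writing $Y_i=(Y_{ij})_j$, we set
$$
X_i=T_{Y_i}^{-1}\big(\Phi(Z_i)\big). \tag{7}
$$
For $x\in[0,1]$, this gives
$$
\{X_i\le x\}=\{\Phi(Z_i)\le T_{Y_i}(x)\},\qquad \mathbb P(X_i\le x)=\mathbb E\,T_{Y_i}(x). \tag{8}
$$
If the $Y_{ij}$ are centered, each $X_i$ is exactly uniform on $[0,1]$, because $u$ is odd.

### 3.2. A criterion for negative association

**Theorem 3.1.** *Suppose that for every cell $j$ and all $i\ne l$,*
$$
a_j^2\,\big|\operatorname{Cov}(Y_{ij},Y_{lj})\big|\le-\omega^2\operatorname{Cov}(Z_i,Z_l). \tag{Dom}
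$$
*Then the family $(X_i)$ defined by (7) is NA.*

There is no sum over $j$ in (Dom). The same negative correlation pays for all the cells, although their distortions are independent. The next lemma shows that each distortion is visible in $F_n$.

**Lemma 3.2.** *Assume* (Dom), *and let $j^*$ be a cell chosen measurably from $(Y_{ij})_{i,j}$. Then*
$$
\sqrt n\,\{F_n(x_{j^*})-x_{j^*}\}=\frac{a_{j^*}}{\sqrt n}\sum_{i=1}^n u_{M_{j^*}}(Y_{ij^*})+\varepsilon_n,\qquad \mathbb E\,\varepsilon_n^2\le\frac14 .
$$

### 3.3. An exchangeable family

Let $n\ge2$, and let $\delta$ satisfy
$$
4B\omega\,\frac{\log n}{\sqrt n}\le\delta\le|J|. \tag{9}
$$
Place $L=\lfloor|J|/\delta\rfloor$ cells of length $\delta$ in $J$, all with amplitude $a=\omega/\sqrt n$ and truncation level $M=\log n$. Take $\operatorname{Cov}(Z_i,Z_l)=-1/n$ for $i\ne l$, which defines a positive definite covariance matrix.

For $0\le\mu\le\sqrt{\log n}$ and $\theta\in\{-1,1\}^L$, let $Y_1=\dots=Y_n=Y$, where $Y$ is Gaussian with mean $\mu\theta$ and identity covariance. Denote the resulting law of $(X_1,\dots,X_n)$ by $P_\theta$.

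**Proposition 3.3.**

*(i) The law $P_\theta$ is exchangeable and NA. Its marginal distribution function is*
$$
F_\theta(x)=x+a\eta\sum_{j=1}^L\theta_j\,\psi\Big(\frac{x-x_j}{\delta}\Big),\qquad x\in[0,1], \tag{10}
$$
*where $\eta=\mathbb E\,u_M(\mu+N)=\mu+o(1)$ as $n\to\infty$, uniformly in $\mu$.*

*(ii) Let $\theta$ be uniform on $\{-1,1\}^L$, and let $\hat\theta$ be any estimator based on a sample from $P_\theta$. Then*
$$
\mathbb P(\hat\theta_j\ne\theta_j)\ge\Phi(-\mu)\quad\text{for all }j,\qquad \mathbb P(\hat\theta=\theta)\le e^{-L\Phi(-\mu)}.
$$

The bounds in (ii) hold however narrow the cells are, subject to (9). For independent observations, narrowing a bump of fixed height in $F$ would make it easier to detect.

## 4. Optimal rates under negative association

### 4.1. The distribution function

**Theorem 4.1.** *Let $0<c<1/\sqrt{2\pi}$.*

*(i) There are exchangeable laws $P_n\in\mathcal N_n$ with uniform marginals such that*
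$$
P_n\Big(\sup_{0\le x\le1}\{F_n(x)-x\}>c\sqrt{\log n/n}\Big)\longrightarrow1 .
$$

*(ii) With the infimum taken over all estimators,*
$$
\inf_{\hat F}\ \sup_{P\in\mathcal N_n}P\Big(\|\hat F-F_P\|_\infty>c\sqrt{\log n/n}\Big)\longrightarrow1 .
$$

By (i), for every fixed $\lambda$, the supremum of the left-hand side of (1) over all $n$ and all NA laws equals one. By (ii) and (4), the minimax rate is $\sqrt{\log n/n}$, and $F_n$ attains it.

### 4.2. Stationary sequences

**Theorem 4.2.** *There is a strictly stationary NA sequence $(X_i)_{i\in\mathbb Z}$ with uniform marginals such that*
$$
\mathbb P\Big(\sqrt n\sup_{0\le x\le1}\{F_n(x)-x\}>\frac{\sqrt{\log n}}{12\log\log n}\Big)\longrightarrow1 .
$$

For this sequence, no subsequence of the processes $\sqrt n(F_n-F)$ is tight in $D[0,1]$, so Donsker's theorem fails. Events whose probabilities tend to one occur infinitely often almost surely. Hence
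$$
\limsup_{n\to\infty}\sqrt{n/\log\log n}\;\|F_n-F\|_\infty=\infty\quad\text{almost surely},
$$
and the Chung–Smirnov law fails too.

### 4.3. Density estimation

Let $s,R>0$ and $\ell=\lceil s\rceil-1$. Let $\mathcal N_n(s,R)$ consist of the laws $P\in\mathcal N_n$ whose marginal has an $\ell$ times differentiable density $f_P$ on $[0,1]$ with
$$
|f_P^{(\ell)}(x)-f_P^{(\ell)}(x')|\le R\,|x-x'|^{s-\ell},\qquad x,x'\in[0,1].
$$

**Theorem 4.3.** *As $n\to\infty$,*
$$
\inf_{\hat f}\ \sup_{P\in\mathcal N_n(s,R)}\mathbb E_P\|\hat f-f_P\|_{L^q[0,1]}\;\asymp\;
\begin{cases}n^{-s/(2s+2)},&1\le q<\infty,\\[2pt](\log n/n)^{s/(2s+2)},&q=\infty,\end{cases}
$$
*with constants depending only on $s$, $R$ and $q$.*

Here the cost of dependence is polynomial. For Lipschitz densities and $q<\infty$, the rate $n^{-1/3}$ becomes $n^{-1/4}$.

### 4.4. Bounds on the number of true null hypotheses

Consider $p$-values $p_1,\dots,p_m$, of which $m_0$ correspond to true null hypotheses and satisfy $\mathbb P(p_i\le t)\le t$. Put $N_t=\#\{i:p_i>t\}$. By solving a quadratic inequality, Durand et al. (2018) turn the DKW inequality into the following upper confidence bound for $m_0$, written here without rounding or truncation:
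$$
\zeta_C=\inf_{0\le t<1}\bigg(\frac{C}{2(1-t)}+\sqrt{\frac{C^2}{4(1-t)^2}+\frac{N_t}{1-t}}\bigg)^2 .
$$
Under independence, $C^2=\frac12\log(1/\alpha)$ gives coverage $1-\alpha$ for $\alpha<1/2$. Under NA, the constant must grow like $\sqrt{\log m}$.

**Corollary 4.4.** *If the null $p$-values are NA and $C=1+\{\frac12\log(\sqrt m/\alpha)\}^{1/2}$, then $\mathbb P(m_0\le\zeta_C)\ge1-\alpha$.*

*If instead $0\le C\le c\sqrt{\log m}$ for some fixed $0<c<1/\sqrt{2\pi}$, there are uniform NA $p$-values, all null, for which $\mathbb P(m_0\le\zeta_C)\to0$.*

## 5. Discussion

### 5.1. Comparison to existing results

The classical results for NA sums apply to monotone functions of the observations, such as $\mathbf 1\{X_i\le x\}$. Chaining arguments and density estimators rely instead on counts in short intervals, which are not monotone.

Our examples show how much these counts can fluctuate. In Section 3.3 with $\mu=0$, the count in the left half of a cell has mean $n\delta/2$. Conditioning on $Y$ shows that its variance is at least $(\omega^2+o(1))n$. Under independence, the variance would be at most $n\delta/2$.

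Earlier work controls such increments through additional covariance conditions. See Roussas (2000) for kernel estimators under positive or negative association, and Shao and Yu (1996) for empirical processes under positive association. Theorems 4.2 and 4.3 show that some additional assumption is needed even when the association is negative.

### 5.2. The leading constant

The constant $1/2$ in (4) is the standard deviation of $\mathbf 1\{N\le0\}$. The constant $1/\sqrt{2\pi}$ in Theorem 4.1 is the standard deviation of its linear regression on $N$. The gap reflects our use of a Gaussian vector to create the repulsion. Whether another construction reaches $1/2$ remains open.

## 6. Proofs

### 6.1. Proof of Proposition 2.1

Let $k=\lceil\sqrt n\rceil$ and $t_j=\inf\{x:F(x)\ge j/k\}$ for $1\le j\le k-1$. Set $t_0=-\infty$ and $t_k=+\infty$. If $t_{j-1}\le x<t_j$, then $F(x)\ge(j-1)/k$ and $F(t_j-)\le j/k$. Therefore
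$$
F_n(x)-F(x)\le F_n(t_j-)-F(t_j-)+1/k .
$$
The difference $F_n(t_j-)-F(t_j-)$ vanishes for $j=k$. For $j<k$, apply (2) to the NA variables $\mathbf 1\{X_i<t_j\}$. Since $k-1\le\sqrt n$ and $1/k\le n^{-1/2}$, a union bound gives (3). The bound for $F-F_n$ follows by applying (3) to $(-X_i)_i$. ∎

### 6.2. Proof of Theorem 3.1

Assume first that there are finitely many cells. Write $X_i=Q(Z_i,Y_i)$, where $Q(z,y)=T_y^{-1}(\Phi(z))$. By the implicit function theorem, $Q$ is smooth, with
$$
\partial_zQ=\frac{\varphi(z)}{T_y'(Q)}>0,\qquad \partial_{y_j}Q=-v_j\,\partial_zQ,
$$
where
$$
v_j(z,y)=\frac{a_j\,u_{M_j}'(y_j)}{\varphi(z)}\,\psi\Big(\frac{Q(z,y)-x_j}{\delta_j}\Big).
$$
The gradient of $Q$ is bounded, since $T_y'\ge1/2$ and $\varphi(z)$ cancels in $v_j\partial_zQ$.

If $v_j(z,y)\ne0$, then $Q(z,y)\in I_j$. As $T_y$ preserves $I_j$, this forces $\Phi(z)\in I_j\subset J$, and so $\varphi(z)\ge\omega$. Consequently, at every point $(z,y)$,
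$$
|v_j|\le a_j/\omega\ \text{ for all }j,\qquad\text{and at most one }v_j\text{ is nonzero}. \tag{11}
$$

Let $A_1,A_2$ be disjoint finite sets. By Lemma A.2, it suffices to prove (NA) when $g_1,g_2$ are also $C^1$ with bounded gradients. Consider the Gaussian vector $W=(Z_i,Y_i)_{i\in A_1\cup A_2}$, with covariance matrix $\Gamma$. For $w=(w_i)_i$ with $w_i=(z_i,y_i)$, put
$$
G_k(w)=g_k\big(Q(w_i),\,i\in A_k\big),\qquad k=1,2.
$$
Take any two points $w,w'$. For $i\in A_1$ and $l\in A_2$, the numbers $b_i=\partial_{z_i}G_1(w)$ and $b_l'=\partial_{z_l}G_2(w')$ are nonnegative. The chain rule and the independence of the Gaussian families give
$$
\nabla G_1(w)^{\!\top}\Gamma\,\nabla G_2(w')=\sum_{i\in A_1}\sum_{l\in A_2}b_ib_l'\Big\{\operatorname{Cov}(Z_i,Z_l)+\sum_j\operatorname{Cov}(Y_{ij},Y_{lj})\,v_j(w_i)\,v_j(w_l')\Big\}.
$$
Here $i\neq l$. By (11), the sum over $j$ has at most one nonzero term. By (11) and (Dom), that term is at most $-\operatorname{Cov}(Z_i,Z_l)$, which is nonnegative. Every expression in braces is thus nonpositive. Lemma A.1 now yields $\operatorname{Cov}(G_1(W),G_2(W))\le0$.

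For countably many cells, let $X_i^{(L)}$ be defined using only the first $L$ of them. The point $\Phi(Z_i)$ lies in at most one cell, so $X_i^{(L)}=X_i$ for all sufficiently large $L$. Inequality (NA) passes to the limit by dominated convergence. ∎

### 6.3. Proof of Lemma 3.2

By (Dom), the family $(Z_i)$ is NA. It is independent of $(Y_{ij})_{i,j}$, on which we condition. By (8), the indicators $\mathbf 1\{X_i\le x_{j^*}\}$ are then nonincreasing functions of the separate $Z_i$. Hence they are nonpositively correlated, and their sum has conditional variance at most $n/4$. Their conditional means are
$$
T_{Y_i}(x_{j^*})=x_{j^*}+a_{j^*}u_{M_{j^*}}(Y_{ij^*}).
$$
The claim follows. ∎

### 6.4. Proof of Proposition 3.3

**Proof of (i).** Exchangeability is clear. Condition (6) follows from (9), and (Dom) holds with equality. Thus $P_\theta$ is NA by Theorem 3.1. Formula (10) follows from (8) and the oddness of $u_M$. Finally, (5) gives
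$$
|\eta-\mu|\le\mathbb E\Big[\big(\sqrt{\log n}+|N|\big)\,\mathbf 1\big\{|N|>\log n-\sqrt{\log n}\big\}\Big]\longrightarrow0 .
$$

**Proof of (ii).** The sample is a fixed function of $(Y,Z)$, and $Z$ is independent of $(\theta,Y)$. Given $(Y,Z)$, the signs $\theta_j$ are independent, and the most probable value of $\theta_j$ is the sign of the $j$th coordinate of $Y$. This rule therefore minimizes each coordinate error probability and maximizes the probability of recovering $\theta$. Its coordinate errors are independent, each with probability $\Phi(-\mu)$. We conclude by using $(1-\Phi(-\mu))^L\le e^{-L\Phi(-\mu)}$. ∎

### 6.5. Proof of Theorem 4.1

Since $\varphi(0)=1/\sqrt{2\pi}$, we may fix an interval $J$ of positive length around $1/2$ for which $\omega>c$. Use Section 3.3 with $\delta=4B\omega\log n/\sqrt n$. Condition (9) holds for large $n$, and $L\asymp\sqrt n/\log n$.

**Proof of (i).** Take $\mu=0$, so that the marginals are uniform. Let $j^*$ index the largest coordinate $Y^*$ of $Y$. As the maximum of $L$ independent standard normal variables, it satisfies $Y^*/\sqrt{2\log L}\to1$ in probability. Since $2\log L\sim\log n$, we have $u_M(Y^*)=Y^*$ with probability tending to one. Lemma 3.2 gives
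$$
\sqrt n\,\{F_n(x_{j^*})-x_{j^*}\}=\omega\,u_M(Y^*)+O_{\mathbb P}(1)=(\omega+o_{\mathbb P}(1))\sqrt{\log n}.
$$

**Proof of (ii).** Fix $b\in(c/\omega,1)$ and take $\mu=b\sqrt{\log n}$. For large $n$, we have $a\eta>c\sqrt{\log n/n}$.

Given an estimator $\hat F$, let $\hat\theta_j$ be the sign of $\hat F(x_j)-x_j$, with ties broken arbitrarily. By (10), $F_\theta(x_j)-x_j=a\eta\theta_j$. Hence $\|\hat F-F_\theta\|_\infty\le c\sqrt{\log n/n}$ implies $\hat\theta=\theta$. By Proposition 3.3(ii),
$$
\min_\theta P_\theta\Big(\|\hat F-F_\theta\|_\infty\le c\sqrt{\log n/n}\Big)\le e^{-L\Phi(-\mu)}.
$$
The right-hand side does not depend on $\hat F$. It tends to zero because $L\Phi(-\mu)=n^{(1-b^2)/2+o(1)}$. ∎

### 6.6. Proof of Theorem 4.2

**Construction.** Take $J=[1/4,3/4]$, for which $\omega>0.31$. For $r\ge2$, put
$$
m_r=2^{2^r},\qquad L_r=m_r^{1/4},\qquad a_r=\frac{\omega}{r\sqrt{m_r}},\qquad M_r=\log m_r,\qquad\delta_r=4Ba_rM_r .
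$$
The series $\sum_rL_r\delta_r$ converges. Choose $r_0\ge2$ with $\sum_{r\ge r_0}L_r\delta_r\le1/2$. For each $r\ge r_0$, place in $J$ a generation of $L_r$ cells with parameters $(\delta_r,a_r,M_r)$, keeping all cells of all generations disjoint.

For a cell $j$ of generation $r$, let $(Y_{ij})_{i\in\mathbb Z}$ be the moving sum of $m_r$ independent standard normal variables, divided by $\sqrt{m_r}$. Its covariance function is
$$
\rho_r(k)=(1-|k|/m_r)_+ .
$$
Let $(Z_i)_{i\in\mathbb Z}$ be the centered stationary Gaussian sequence with covariance function
$$
\gamma(0)=1,\qquad\gamma(k)=-\sum_{r\ge r_0}\frac{\rho_r(k)}{r^2m_r}\quad(k\ne0).
$$
This sequence exists by diagonal dominance. Indeed, $\sum_{k\ne0}\rho_r(k)=m_r-1$, so $\sum_{k\ne0}|\gamma(k)|\le\sum_{r\ge2}r^{-2}<1$.

For $k\ne0$ we have $a_r^2\rho_r(k)\le-\omega^2\gamma(k)$, which is (Dom). The sequence (7) is therefore NA. It is strictly stationary and has uniform marginals.

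**Lower bound.** For large $n$, let $r$ satisfy $m_r\le n<m_{r+1}=m_r^2$. For the cells $j$ of generation $r$, define
$$
S_j=\frac1{\sqrt{nm_r}}\sum_{i=1}^nY_{ij},\qquad D_j=\frac1{\sqrt{nm_r}}\sum_{i=1}^n\{u_{M_r}(Y_{ij})-Y_{ij}\}.
$$
The $S_j$ are independent centered Gaussian variables. Their common variance is
$$
v=\frac1{m_r}\sum_{|k|<m_r}\Big(1-\frac{|k|}n\Big)\rho_r(k)\ \ge\ \frac1{m_r}\sum_k\rho_r(k)^2=\frac{2m_r^2+1}{3m_r^2}\ \ge\ \frac23 .
$$
Thus $2v\log L_r\ge\frac13\log m_r\ge\frac16\log n$. If $j^*$ maximizes $S_j$, it follows that
$$
S_{j^*}\ge(1-o_{\mathbb P}(1))\sqrt{(\log n)/6}.
$$

The summands of $D_j$ are centered, and two of them are independent when their indices differ by at least $m_r$. By (5),
$$
\mathbb E\max_jD_j^2\le2L_r\,\mathbb E\big[N^2\mathbf 1\{|N|>\log m_r\}\big]\longrightarrow0 .
$$
Finally, $r\le\log_2\log_2n$. Lemma 3.2 therefore gives
$$
\sqrt n\,\{F_n(x_{j^*})-x_{j^*}\}=\frac\omega r\,(S_{j^*}+D_{j^*})+O_{\mathbb P}(1)\ \ge\ \Big(\frac{\omega\log2}{\sqrt6}-o_{\mathbb P}(1)\Big)\frac{\sqrt{\log n}}{\log\log n}.
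$$
Since $\omega\log2/\sqrt6>0.087>1/12$, the theorem follows. ∎

### 6.7. Proof of Theorem 4.3

**Upper bounds.** Split $[0,1]$ into intervals of length $h$, where $1/h$ is an integer. On each interval $I$, choose $\ell+2$ equally spaced nodes, including the endpoints. Let $\Pi_Ig$ be the polynomial of degree at most $\ell+1$ that agrees with $g$ at these nodes. By Lagrange's formula and scaling,
$$
\sup_I|(\Pi_Ig)'|\le C_s\,h^{-1}\max_{\text{nodes of }I}|g|.
$$
Define $\hat f=(\Pi_IF_n)'$ on $I$.

Let $p$ be the Taylor polynomial of $F_P$ of degree $\ell+1$ at the left endpoint of $I$. On $I$ we have $|F_P-p|\le Rh^{s+1}$ and $|f_P-p'|\le Rh^s$. Since $\Pi_Ip=p$,
$$
\sup_I|\hat f-f_P|\le(C_s+1)Rh^s+C_s\,h^{-1}\max_{\text{nodes of }I}|F_n-F_P|. \tag{12}
$$

For $q<\infty$, integrating (2) gives $\mathbb E|F_n(x)-F_P(x)|^q\le C_qn^{-q/2}$ for every $x$. By (12),
$$
\mathbb E\|\hat f-f_P\|_q\le\Big(\int_0^1\mathbb E|\hat f-f_P|^q\Big)^{1/q}\lesssim h^s+h^{-1}n^{-1/2}.
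$$
We choose $h\asymp n^{-1/(2s+2)}$.

For $q=\infty$, integrating (3) gives $\mathbb E\|F_n-F_P\|_\infty\lesssim\sqrt{\log n/n}$. We insert this in (12) and choose $h\asymp(\log n/n)^{1/(2s+2)}$.

**Lower bounds.** Use Section 3.3 with $J=[1/4,3/4]$. Take $\mu=1$ if $q<\infty$, and $\mu=\sqrt{(\log n)/(2s+2)}$ if $q=\infty$. The number $\eta$ does not depend on $\delta$, so we may set
$$
K=2\|\psi^{(\ell+1)}\|_\infty+\|\psi^{(\ell+2)}\|_\infty,\qquad\delta=\Big(\frac{Ka\eta}R\Big)^{1/(s+1)}\asymp\Big(\frac{\mu^2}n\Big)^{1/(2s+2)}.
$$
Because $s>0$, condition (9) holds for large $n$.

The marginal density under $P_\theta$ is
$$
f_\theta(x)=1+\frac{a\eta}\delta\sum_{j=1}^L\theta_j\,\psi'\Big(\frac{x-x_j}\delta\Big).
$$
The summands are smooth and have disjoint supports. Hence
$$
|f_\theta^{(\ell)}(x)-f_\theta^{(\ell)}(x')|\le\frac{Ka\eta}{\delta^{\ell+1}}\min\Big(1,\frac{|x-x'|}\delta\Big)\le R\,|x-x'|^{s-\ell},
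$$
so $P_\theta\in\mathcal N_n(s,R)$.

On $I_j$, the two possible restrictions of $f_\theta$ are at $L^1$ distance $2a\eta\|\psi'\|_1$. Given an estimator $\hat f$, let $\hat\theta_j$ select the one closer to $\hat f$. By the triangle inequality,
$$
\int_{I_j}|\hat f-f_\theta|\ \ge\ a\eta\,\|\psi'\|_1\,\mathbf 1\{\hat\theta_j\ne\theta_j\}. \tag{13}
$$
Let $\theta$ be uniform. The maximal risk is at least the average risk, and $a\eta/\delta=(R/K)\delta^s$.

For $q<\infty$, sum (13) over $j$ and use Proposition 3.3(ii):
$$
\mathbb E\|\hat f-f_\theta\|_q\ge\mathbb E\|\hat f-f_\theta\|_1\ge\Phi(-1)\,L\,a\eta\,\|\psi'\|_1\asymp\delta^s .
$$

For $q=\infty$, we have $L\Phi(-\mu)=n^{1/(4s+4)+o(1)}\to\infty$. Dividing (13) by the cell length gives
$$
\mathbb E\|\hat f-f_\theta\|_\infty\ge\big(1-e^{-L\Phi(-\mu)}\big)\,\frac{a\eta}{\delta}\,\|\psi'\|_1\asymp\delta^s .
$$
In both cases, $\delta^s$ has the claimed order. ∎

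### 6.8. Proof of Corollary 4.4

As in Durand et al. (2018, Lemma A.1), solving for $\sqrt{m_0}$ shows that $m_0\le\zeta_C$ if and only if
$$
(1-t)m_0-C\sqrt{m_0}\le N_t\qquad\text{for all }t\in[0,1). \tag{14}
$$
The case $m_0=0$ is trivial. Otherwise, let $H$ be the empirical distribution function of the null $p$-values. Then $N_t\ge m_0(1-H(t))$ and $\mathbb EH(t)\le t$. For the first value of $C$, Proposition 2.1 shows that (14) fails with probability at most $\sqrt{m_0}\,\alpha/\sqrt m\le\alpha$.

If $m_0=m$, then (14) is equivalent to $\sqrt m\,\sup_t\{H(t)-t\}\le C$. The second claim therefore follows from Theorem 4.1(i). ∎

## Appendix A. Auxiliary lemmas

The first lemma is the Gaussian covariance identity; see Houdré et al. (1998). The version with arbitrary mean and possibly singular covariance follows from the standard one by an affine substitution.

**Lemma A.1.** *Let $W$ be a Gaussian vector with mean $\nu$ and covariance matrix $\Gamma$. Let $W'$ be an independent copy, and put $W_t=\nu+t(W-\nu)+\sqrt{1-t^2}\,(W'-\nu)$. If $G_1,G_2$ are $C^1$ with bounded gradients, then*
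$$
\operatorname{Cov}(G_1(W),G_2(W))=\int_0^1\mathbb E\big[\nabla G_1(W)^{\!\top}\Gamma\,\nabla G_2(W_t)\big]\,dt .
$$

The second follows the approximation argument of Esary et al. (1967).

**Lemma A.2.** *If* (NA) *holds for all bounded nondecreasing $C^1$ functions with bounded gradients, then it holds for all bounded nondecreasing Borel functions.*

*Proof.* Mollification extends (NA) to bounded, continuous, nondecreasing functions. If $U\subset\mathbb R^d$ is a nonempty closed upper set, the functions $(1-k\operatorname{dist}(\cdot,U))_+$ are of this kind and converge to $\mathbf 1_U$ as $k\to\infty$. So (NA) holds for indicators of closed upper sets.

If $U$ is a Borel upper set and $K\subset U$ is compact, then $K+[0,\infty)^d$ is a closed upper set lying between $K$ and $U$. Inner regularity thus extends (NA) to indicators of Borel upper sets. Finally, up to an additive constant, a bounded nondecreasing Borel function is the integral of the indicators of its upper level sets over a bounded range of levels. The claim follows by bilinearity of the covariance. ∎
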